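\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fl}[1]{\langle #1 \rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Dense maximal left ideals]{Dense maximal left ideals of infinite codimension in Banach algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46H10, 46H40; Secondary 03E35, 46H25}
\keywords{Banach algebra, maximal left ideal, simple module, automatic continuity, continuum hypothesis, proper forcing axiom}

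\begin{abstract}
Cabrera Garc\'{\i}a, Dales, and Rodr\'{\i}guez Palacios left open whether a Banach algebra can have a dense maximal left ideal of infinite codimension. We show that the answer depends on the axioms of set theory. Under the continuum hypothesis, the $\ell^1$-algebra of the free semigroup on countably many generators has such an ideal. Under the proper forcing axiom no Banach algebra has one; in fact every module homomorphism from a Banach module into an infinite-dimensional simple Banach module is then continuous.
\end{abstract}

\maketitle

\begin{quote}
\textit{``The truth is rarely pure and never simple.''} (Oscar Wilde, \underline{The Importance of Being Earnest})
\end{quote}

\section{Introduction}

Our subject is the existence of the following objects.

\begin{definition}
A maximal left ideal of a Banach algebra is \textbf{wild} if it is dense and has infinite codimension.
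\end{definition}

Since a maximal left ideal is either closed or dense, the wild ones are those which are neither closed nor of finite codimension. Section 2 develops some algebra of noncommutative power series. Section 3 uses it to construct a wild ideal from the continuum hypothesis (CH), and Section 4 shows that the proper forcing axiom (PFA) excludes wild ideals. We finish with some problems.

All scalars are complex, and Banach algebras need not be unital. Modules are left modules, and Banach modules are normed so that $\|a\xi\| \le \|a\|\|\xi\|$. A nonzero $A$-module $X$ is \textit{simple} if $A\xi = X$ for every $\xi \ne 0$. The \textit{separating space} $\mathfrak{S}(\theta)$ of a linear map $\theta : Y \to X$ between Banach spaces consists of the limits of sequences $\theta(y_n)$ with $y_n \to 0$. It is closed, and it is zero exactly when $\theta$ is continuous. PFA says that for any proper partial order and any $\aleph_1$ dense subsets, some filter meets them all. It is consistent with ZFC if a supercompact cardinal is (\cite[Chapter 31]{Je}).

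\smallskip

Maximal \textit{modular} left ideals are always closed. Without modularity there are trivial dense examples of codimension one, such as the kernel of a discontinuous functional on an algebra with zero product. In a commutative Banach algebra every maximal ideal has codimension one (\cite{D3}), and it had been conjectured that in general a maximal left ideal is closed or of codimension one. Cabrera Garc\'{\i}a, Dales, and Rodr\'{\i}guez Palacios (\cite{CDR}) verified this for many algebras but refuted it in general, producing dense maximal left ideals of every finite codimension. The case of infinite codimension remained open.

As explained in \cite{CDR}, this is a question of automatic continuity. Let $J$ be a maximal left ideal of $A$. If $A^2 \subseteq J$, then $J$ has codimension one. Otherwise $X = A/J$ is simple. The annihilator of a nonzero $\xi \in X$ is a maximal modular left ideal, hence closed, so $X = A\xi$ carries a complete module norm. Thus $J$ is the kernel of a module homomorphism from $A$ onto a simple Banach module, and if $J$ is dense this homomorphism is discontinuous.

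Infinite-dimensional simple modules are usually the favorable case in automatic continuity, as in Johnson's uniqueness of norm theorem (\cite{Jo}). Nonetheless we prove that CH gives a discontinuous homomorphism onto such a module, and a wild ideal in a separable primitive Banach algebra (Theorem \ref{T:ch}). PFA gives the opposite answer for all Banach algebras (Theorem \ref{T:pfa}). The outcome parallels that of Kaplansky's problem on homomorphisms from $C(K)$, where the CH examples are due to Dales and Esterle (\cite{D1,E}) and the consistency of automatic continuity to Solovay and Woodin (see \cite{DW}).

\section{Modules of noncommutative power series} \label{S:series}

Let $W$ be the free monoid on the alphabet $\Sigma = \{z_1, z_2, \dots\}$, with empty word $1$. Let $\Omega$ be the set of symbols $we_i$ ($w \in W$, $i \ge 1$), and give $\omega = we_i$ the degree $|\omega| = |w|$. We write $R$ (resp.\ $S$) for the space of complex functions on $W$ (resp.\ $\Omega$) which are absolutely summable in each degree. Under convolution $R$ is an algebra and $S$ is an $R$-module. Their homogeneous parts are $R_n$ and $S_n$, with $R_n = 0$ for $n<0$. The $\ell^1$-norm of the part of $f$ of degree at most $n$ is $\|f\|_n$; these seminorms make $R$ and $S$ Fr\'echet spaces. The \textit{order} of $f \neq 0$ is the least degree occurring in $f$, and its \textit{leading part} is its component of that degree. We also set
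$$B = \ell^1(W), \qquad L = \ell^1(\Omega), \qquad F = \Big\{ f \in L \;\Big|\; \sum_\omega 4^{|\omega|}|f(\omega)| < \infty \Big\}.$$
An unadorned norm on series is the $\ell^1$-norm.

Let $I = \{b \in R \mid b(1) = 0\}$. By the geometric series, a square matrix over $R$ is invertible if its constant term is. For $w \in W$ define $(w^{-1}f)(\omega) = f(w\omega)$, and similarly on $R$. For a letter $z$,
\begin{equation} \label{E:leibniz}
z^{-1}(bf) = (z^{-1}b)f + b(1)\, z^{-1}f.
\end{equation}
In particular, if $N$ is a submodule of $S$ and $f \in IN$, then each $z^{-1}f$ lies in $N$, and $f = \sum_z z(z^{-1}f)$ coefficientwise.

Lemmas \ref{T:basis} and \ref{T:inert} are $\ell^1$ versions of Cohn's inverse weak algorithm and inertia theorem (\cite[Section 2.9]{Co}). Consider nonzero $g_1, \dots, g_k \in S$ with orders $d_1 \le \dots \le d_k$ and leading parts $u_1, \dots, u_k$. Call this list \textit{reduced} if $u_j \notin \sum_{i<j} R_{d_j - d_i} u_i$ for every $j$.

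\begin{lemma} \label{T:basis}
A reduced list is a basis for the submodule $N$ it generates, $N$ is closed, and the coordinate map $N \to R^k$ is continuous. The leading parts of the elements of $N$ of order $n$, together with $0$, form the closed subspace $\gr_n N = \sum_j R_{n-d_j}u_j$.

Every submodule of $S$ with $m$ generators has a reduced basis of length at most $m$.
\end{lemma}

\begin{proof}
We show by induction on $k$ that for each $n$, the map
$$\bigoplus_j R_{n - d_j} \to S_n, \qquad (b_j) \mapsto f = \sum b_j u_j,$$
is bounded below. We may assume $n \ge d_k$. By induction $\sum_{i<k} R_{d_k - d_i}u_i$ is closed, so some bounded functional $\psi$ on $S_{d_k}$ annihilates it and has $\psi(u_k) = 1$. For $|w| = n - d_k$ we get $b_k(w) = \psi(w^{-1}f)$, so $\|b_k\| \le \|\psi\|\|f\|$. Now apply the inductive hypothesis to $f - b_ku_k$.

The map $(b_j) \mapsto \sum b_jg_j$ is triangular with respect to degree, and the maps above are its diagonal blocks. So there are constants $C_n$ with $\sum_j \|b_j\|_{n-d_j} \le C_n \|\sum_j b_jg_j\|_n$. This gives the first paragraph of the lemma.

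For the second, suppose that $j$ of the generators have been replaced by a reduced list, with span $N_j$. Discard any remaining generators which lie in $N_j$. For each other remaining generator $f$, the orders in $f + N_j$ are bounded, because $N_j$ is closed. Replace $f$ by an element of this coset of largest order $n$; its leading part is outside $\gr_n N_j$. Append to the list one of these elements whose order is least. The orders of the remaining generators never decrease, so the list stays reduced, and the process stops within $m$ steps.
\end{proof}

So a finitely generated submodule $N$ is free, of rank $\rk N = \dim N/IN$. If $M$ is another, the surjection $M \oplus N \to M+N$ splits. Hence $M \cap N$ is finitely generated, and
\begin{equation} \label{E:modular}
\rk(M+N) + \rk(M \cap N) = \rk M + \rk N.
\end{equation}
Call a finitely generated submodule $N$ \textit{saturated} if every strictly larger finitely generated submodule has strictly larger rank. The next lemma follows the pattern of closures defined from a predimension (\cite{H}).

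\begin{lemma} \label{T:sat}
Every finite $\Phi \subset S$ lies in a smallest saturated submodule $\fl{\Phi}$, whose rank is least among finitely generated submodules containing $\Phi$. If $\Phi \subseteq \Psi$ are finite and $g \notin \fl{\Psi}$, then
\begin{equation} \label{E:indep}
\fl{\Phi \cup \{g\}} \cap \fl{\Psi} = \fl{\Phi}.
\end{equation}
\end{lemma}

\begin{proof}
Among the finitely generated submodules containing $\Phi$ and having least rank $k$, choose $N$ with a reduced basis whose orders $(d_1, \dots, d_k)$ are lexicographically least. By Lemma \ref{T:basis}, the number of $j$ with $d_j = n$ is the codimension in $\gr_n N$ of the closed span of $\Sigma \cdot \gr_{n-1}N$.

Suppose $N' \supsetneq N$ also has rank $k$. If $\gr_n N' = \gr_n N$ for all $n$, then $N$ is dense in $N'$, which is impossible as $N$ is closed. Let $n$ be the first degree where they differ. Reduced bases of $N$ and $N'$ have equally many elements of each order below $n$, and that of $N'$ has more of order $n$. This contradicts the choice of $N$, so $N$ is saturated.

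If $M \supseteq \Phi$ is saturated, then $\rk(M \cap N) \ge k$. By \eqref{E:modular} $\rk(M+N) \le \rk M$, whence $N \subseteq M$. So we may put $\fl{\Phi} = N$.

Finally let $M = \fl{\Phi \cup \{g\}}$, so that $\rk M \le \rk\fl{\Phi} + 1$. Since $M + \fl{\Psi}$ strictly contains $\fl{\Psi}$, \eqref{E:modular} gives $\rk(M \cap \fl{\Psi}) < \rk M$. As $M \cap \fl{\Psi}$ contains the saturated module $\fl{\Phi}$, the two are equal.
\end{proof}

\begin{lemma} \label{T:inert}
If $\Phi \subset F$ is finite, then $\fl{\Phi}$ has a basis contained in $F$.
\end{lemma}

\begin{proof}
Put $N = \fl{\Phi}$. Choose $t_1, \dots, t_k \in N$ representing a basis of $N/IN$, in such a way that $t_1, \dots, t_l$ lie in $F$ and represent a basis of the image of $N \cap F$. Then $t_1, \dots, t_k$ is a basis of $N$.

We claim that $b_j(w) = 0$ whenever $j > l$ and $f = \sum b_it_i \in N \cap F$. For $w = 1$ this holds by construction. Consequently $f' = f - \sum_{i \le l} b_i(1)t_i$ is in $F \cap IN$, and $z^{-1}f' = \sum (z^{-1}b_i)t_i$ is again in $N \cap F$. So the claim for $w$ implies the claim for $zw$.

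Thus $\Phi$ lies in the span of $t_1, \dots, t_l$, and minimality of the rank gives $l = k$.
\end{proof}

For a finitely generated submodule $N$ of $S$, write $N^\circ = N \cap L$. This is a closed $B$-submodule of $L$. The coordinates of its elements need not be summable, so the following statement has content; it is the reason for the weight in the definition of $F$.

\begin{lemma} \label{T:fg}
Suppose $N$ has a finite basis contained in $F$. Then there are $t_1, \dots, t_r \in N^\circ$ and $c > 0$ such that every $f \in N^\circ$ can be written as $\sum b_jt_j$, with $b_j \in B$ and $\sum\|b_j\| \le c\|f\|$.
\end{lemma}

\begin{proof}
Choose finite sets $\Omega_1 \subseteq \Omega_2 \subseteq \cdots$ with union $\Omega$, each closed under deletion of a first letter, so that $\sum_{\omega \notin \Omega_m} 4^{|\omega|}|g(\omega)| \le 2^{-m}$ for each basis element $g$. Let $m(\omega)$ be the least $m$ with $\omega \in \Omega_m$, and let $E$ be the space of series with
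$$\|s\|_E = \sum_\omega m(\omega) 4^{|\omega|}|s(\omega)| < \infty.$$
Then $E$ contains the basis, its closed balls are compact in $L$, and
\begin{equation} \label{E:quarter}
\sum_{z \in \Sigma} \|z^{-1}s\|_E \le \tfrac14 \|s\|_E.
\end{equation}
For $f \in N$ put $\nu(f) = \min\{\|t\|_E \mid t \in N \cap E, \ f - t \in IN\}$. The minimum exists by compactness. The seminorm $\nu$ is continuous on $N$, since it factors through the continuous map $N \to N/IN \cong \C^k$.

We claim that there are $C$ and $D$ such that
\begin{equation} \label{E:nu}
\nu(x - s) \le 2\|s\|_E + C\|x\|_D \qquad (x \in S, \ s \in E, \ x - s \in N).
\end{equation}
Otherwise we find $x_n, s_n$ with $1 = \nu(x_n - s_n) > 2\|s_n\|_E + n\|x_n\|_n$. Then $x_n \to 0$ in $S$, and along a subsequence $s_n \to s$ in $L$ with $\|s\|_E \le \frac12$. So $s \in N$ and $\nu(s) = 1$, contradicting $\nu(s) \le \|s\|_E$.

Now take $f \in N^\circ$. We recursively define $s_w \in E$ such that $f_w = w^{-1}f - s_w$ lies in $N$, starting from $s_1 = 0$. Given $s_w$, use \eqref{E:nu} to choose $\tau_w \in N \cap E$ with
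$$f_w - \tau_w \in IN, \qquad \|\tau_w\|_E \le 2\|s_w\|_E + C\|w^{-1}f\|_D,$$
and put $s_{wz} = z^{-1}(s_w + \tau_w)$. Then $f_{wz} = z^{-1}(f_w - \tau_w) \in N$, and
\begin{equation} \label{E:step}
f_w = \tau_w + \sum_z z f_{wz}.
\end{equation}
Let $\alpha_n = \sum_{|w| = n}\|s_w\|_E$ and $\beta_n = \sum_{|w| = n}\|w^{-1}f\|_D$. We have $\sum \beta_n \le (D+1)\|f\|$, and \eqref{E:quarter} gives $\alpha_{n+1} \le \frac34\alpha_n + \frac{C}{4}\beta_n$. Hence $\sum_w \|\tau_w\|_E \le C'\|f\|$, where $C' = 3C(D+1)$. Iterating \eqref{E:step} shows that $f - \sum_{|w|<n} w\tau_w$ has order at least $n$. Therefore $f = \sum_w w\tau_w$, with absolute convergence in $L$.

Let $t_1, \dots, t_r$ be a $(2C')^{-1}$-net, for the norm of $L$, in the unit ball of $N \cap E$. Replacing each $\tau_w$ by a suitable $\|\tau_w\|_E \, t_j$, we get $b_j \in B$ with $\sum\|b_j\| \le C'\|f\|$ and $\|f - \sum b_jt_j\| \le \frac12\|f\|$. Repeating this on the remainders proves the lemma with $c = 2C'$.
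\end{proof}

\section{A wild ideal under the continuum hypothesis} \label{S:ch}

A unital Banach $B$-module is a Banach space on which the letters act as contractions. Bounded module maps $h : L \to X$ correspond to bounded sequences $(h(e_i))$, and $\|h\| = \sup_i\|h(e_i)\|$. For tuples $b \in B^r$, $u \in L^r$, $\xi \in X^r$ we abbreviate
$$bu = \sum b_ju_j, \qquad b\xi = \sum b_j\xi_j, \qquad |b|(w) = \sum |b_j(w)|, \qquad \|b\| = \sum\|b_j\|.$$

We first build the target module, in ZFC. The construction repeatedly applies Rota's backward shift model (\cite{R}). Obtaining algebraic irreducibility from $\ell^1$-sums is a familiar device for free semigroups (\cite{M}).

\begin{proposition} \label{T:X}
There is a separable infinite-dimensional unital Banach $B$-module $X$ with the following properties.
\begin{enumerate}
\item $\ell^1(\Sigma)\xi = X$ for every nonzero $\xi \in X$.
\item $y_n \cdots y_2y_1\xi \to 0$ for every $\xi \in X$ and every sequence of letters $(y_n)$.
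\item Suppose that $u \in L^r$, $\xi \in X^r$ and $C, \eps \ge 0$ satisfy
\begin{equation} \label{E:star}
\|b\xi\| \le C\|bu\| + \eps\|b\| \qquad (b \in B^r).
\end{equation}
Then for each $\delta > 0$ there is a module map $h : L \to X$ with $\|h\| \le C$ and $\|h(u_j) - \xi_j\| \le \eps + \delta$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W_n$ be the monoid generated by $z_1, \dots, z_n$, and let $K$ be the Cantor set. We construct separable spaces $\C = X_0 \subset X_1 \subset \cdots$ such that $z_1, \dots, z_n$ act contractively on $X_n$, compatibly with the inclusions, and (2) holds in $X_n$ for these letters.

Given $X_n$, embed it isometrically in $C(K)$. For $\xi \in X_n$ and $\eps > 0$ the set $\{w \in W_n \mid \|w\xi\| > \eps\}$ is closed under taking suffixes, so it is finite by (2) and K\"onig's lemma. Thus $\xi \mapsto (w\xi)_w$ is an isometric embedding of $X_n$ in
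$$X_{n+1} = c_0(W_n; C(K)).$$
It is equivariant when $z_1, \dots, z_n$ act by $(z\phi)(w) = \phi(wz)$. Choose unit vectors $\xi_n, \eta_n \in X_{n+1}$, and let $z_{n+1}$ act on $X_{n+1}$ as a rank one operator of norm $\frac12$ taking $\xi_n$ to $\frac12\eta_n$. Property (2) holds in $X_{n+1}$: either $z_{n+1}$ occurs infinitely often, or from some point on we are shifting a function in $c_0$.

Let $X$ be the completion of $\bigcup X_n$. By the usual bookkeeping we arrange that the pairs $(\xi_n, \eta_n)$ are dense among all pairs of unit vectors of $X$.

(1) For a unit vector $\xi$, the closure of $\Sigma\xi$ contains the sphere of radius $\frac12$. So the map $\ell^1(\Sigma) \to X$, $b \mapsto b\xi$, is onto.

(2) By density we may take $\xi \in X_n$. If the sequence uses finitely many letters, everything happens in some $X_m$. Otherwise it infinitely often applies a letter $z_m$ whose index exceeds $n$ and all earlier indices. At such a moment the vector lies in $X_m$, so its norm is at least halved.

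(3) A small perturbation of $u$ and $\xi$ changes $\eps$ and the conclusion only slightly. So we may assume that the $u_j$ are finitely supported and involve only $W_n$, and that $\xi_j \in X_n \subseteq C(K)$. The vectors $w\xi_j$ ($w \in W_n$) form a relatively compact set. Choose a contractive projection $P$ of $C(K)$ onto an isometric copy of a finite-dimensional $\ell^\infty$ space, moving each of them by less than $\delta/2$.

By \eqref{E:star}, the map $(bu, b) \mapsto P(b\xi)$, defined for $b \in \ell^1(W_n)^r$, is contractive for the seminorm $C\|f\| + \eps\|b\|$ on $L \oplus \ell^1(W_n)^r$. Extend it by the Hahn--Banach theorem and restrict to $L$. This gives $\lambda : L \to C(K)$ with
$$\|\lambda\| \le C, \qquad \|\lambda(wu_j) - w\xi_j\| \le \eps + \delta/2 \quad (w \in W_n).$$
For $0 < \rho < 1$ define $h(e_i) \in X_{n+1}$ by $h(e_i)(w) = \rho^{|w|}\lambda(we_i)$. Then $\|h\| \le C$, and $h(u_j)(w) = \rho^{|w|}\lambda(wu_j^\rho)$, where $u_j^\rho(\omega) = \rho^{|\omega|}u_j(\omega)$. Therefore
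$$\|h(u_j) - \xi_j\| \le C\|u_j^\rho - u_j\| + \eps + \delta/2 + \sup_{w \in W_n}(1 - \rho^{|w|})\|w\xi_j\|.$$
The first and last terms tend to $0$ as $\rho \to 1$.
\end{proof}

Fix this $X$. Property (2) turns an algebraic compatibility condition into the estimate needed for (3).

\begin{lemma} \label{T:estimate}
Let $u \in L^r$ and $\xi \in X^r$, and suppose that $bu = 0$ implies $b\xi = 0$ for $b \in B^r$. Then for every $\eps > 0$ there is $C$ for which \eqref{E:star} holds.
\end{lemma}

\begin{proof}
We may assume $\|\xi_j\| \le 1$. Put $\gamma(w) = \max_j\|w\xi_j\|$. We first claim that for every finite $V \subset W$ there is $C_V \ge 1$ with
\begin{equation} \label{E:V}
\|b\xi\| \le C_V\|bu\| + \eps\|b\| + 2\sum_{w \notin V}\gamma(w)|b|(w).
\end{equation}
If not, take $b^n$ of norm one violating this with $C_V = n$. Then $b^nu \to 0$, and we may assume $b^n \to b$ coefficientwise. Each coefficient of $bu$ depends on finitely many coefficients of $b$, so $bu = 0$ and $b\xi = 0$. By Fatou's lemma,
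$$\|b^n\xi\| = \|(b^n - b)\xi\| \le 2\sum_{w \notin V}\gamma(w)|b^n|(w) + o(1),$$
a contradiction.

The set $\mathcal{T} = \{w \mid \gamma(w) > \eps\}$ is closed under taking suffixes. By Proposition \ref{T:X}(2) it has no infinite chain for the suffix order. We choose finite alphabets $\Sigma_1 \subseteq \Sigma_2 \subseteq \cdots$ recursively. Given $\Sigma_i$, the set $V_i$ of words in $\mathcal{T}$ spelled in $\Sigma_i$ is finite, by K\"onig's lemma. Take $\Sigma_{i+1}$ so large that, if $u_j'$ is the part of $u_j$ spelled in $\Sigma_{i+1}$, then $\|u_j - u_j'\| \le \eps/(2C_{V_i})$. Let $v_i(w)$ be the longest suffix of $w$ spelled in $\Sigma_i$.

Fix $i$. Any $b \in B^r$ decomposes as $\sum_p pb^p$, where $p$ runs over the words which are empty or end outside $\Sigma_{i+1}$, and $b^p$ is spelled in $\Sigma_{i+1}$. The series $pb^pu'$ have disjoint supports, so
$$\sum_p\|b^pu\| \le \|bu\| + \eps\|b\|/C_{V_i}.$$
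Apply \eqref{E:V} with $V = V_i$ to each $b^p$, and use $\|b\xi\| \le \sum_p \|b^p\xi\|$. We obtain
\begin{equation} \label{E:chi}
\|b\xi\| \le C_{V_i}\|bu\| + 4\eps\|b\| + 2\sum_w\chi_i(w)|b|(w),
\end{equation}
where $\chi_i$ is the indicator function of $\{w \mid v_{i+1}(w) \in V_{i+1} \setminus V_i\}$.

No ultrafilter on $W$ contains infinitely many of these sets. Indeed, if it contains the $i$th, it contains a subset on which $v_{i+1}$ is a constant $x_i \in V_{i+1} \setminus V_i$. Any two such subsets meet, so the distinct words $x_i$ form a chain in $\mathcal{T}$. Thus $\chi_i \to 0$ pointwise on $\beta W$, hence weakly in $\ell^\infty(W) = C(\beta W)$. By Mazur's theorem some convex combination of the $\chi_i$ has norm at most $\eps$. The corresponding average of \eqref{E:chi} is \eqref{E:star} with $6\eps$ in place of $\eps$.
\end{proof}

\begin{proposition} \label{T:amalg}
Let $M$ and $N$ be submodules of $S$ with finite bases contained in $F$. Let $\phi : M^\circ \to X$ and $\psi : N^\circ \to X$ be bounded $B$-module maps.
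\begin{enumerate}
\item The map $\psi$ extends to a module map $L \to X$ of norm at most $2\|\psi\|$.
\item If $\phi = \psi$ on $M^\circ \cap N^\circ$, then for every $\eps > 0$ there is a bounded module map $h : L \to X$ which extends $\psi$ and satisfies $\|h|_{M^\circ} - \phi\| < \eps$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take generators $t_j$ and a constant $c$ for $N^\circ$ from Lemma \ref{T:fg}. Any module map $\psi'$ on $N^\circ$ has norm at most $c\max_j\|\psi'(t_j)\|$.

(1) The tuples $(t_j)$ and $(\psi(t_j))$ satisfy \eqref{E:star} with $C = \|\psi\|$ and $\eps = 0$. So Proposition \ref{T:X}(3) gives $h_1$ with $\|h_1\| \le \|\psi\|$ and $\|\psi - h_1|_{N^\circ}\| \le \frac12\|\psi\|$. Iterate and sum.

(2) Let $s_i$ be corresponding generators for $M^\circ$. If $\sum a_is_i + \sum b_jt_j = 0$, then both sums lie in $M^\circ \cap N^\circ$, so $\sum a_i\phi(s_i) + \sum b_j\psi(t_j) = 0$. By Lemma \ref{T:estimate} and Proposition \ref{T:X}(3), there is a bounded module map on $L$ as close as we like to $\phi$ on the $s_i$ and to $\psi$ on the $t_j$. It is then close in norm to $\phi$ on $M^\circ$ and to $\psi$ on $N^\circ$. Use (1) to remove the error on $N^\circ$.
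\end{proof}

Let $A$ be the Banach algebra of series $a \in B$ with $a(1) = 0$ and finite norm $\sum 4^{|w|}|a(w)|$. Rescaling the generators identifies $A$ isometrically with the $\ell^1$-algebra of the free semigroup on $\Sigma$. The correspondence $we_i \leftrightarrow wz_i$ identifies $F$ with $A$ as a Banach $A$-module, up to a constant factor in the norm. By Proposition \ref{T:X}(1), $X$ is a simple $A$-module.

The scheme of the next proof, a transfinite recursion with a Mittag-Leffler argument at each step, comes from the constructions of Allan and Esterle (\cite{Al,E}).

\begin{theorem} \label{T:ch}
Assume CH. Then there is a discontinuous $A$-module homomorphism from $A$ onto $X$, and its kernel is a wild maximal left ideal.
\end{theorem}

\begin{proof}
For $G \subseteq F$ let $D(G)$ be the directed union of the modules $\fl{\Phi}^\circ$ over all finite $\Phi \subseteq G$. Call a map $D(G) \to X$ \textit{admissible} if its restriction to each of these modules is a bounded $B$-module map. By Lemma \ref{T:inert}, Proposition \ref{T:amalg} applies to all the $\fl{\Phi}$.

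We claim that if $G$ is countable and $g \in F$, every admissible $\theta$ on $D(G)$ has an admissible extension to $D(G \cup \{g\})$. Write $G$ as an increasing union of finite sets $\Phi_k$, and put
$$N_k = \fl{\Phi_k}, \qquad M_k = \fl{\Phi_k \cup \{g\}}.$$
If $g$ belongs to some $N_k$, the domain does not change. Otherwise $M_k \cap N_{k+1} = N_k$ for all $k$, by \eqref{E:indep}. Proposition \ref{T:amalg} then gives, recursively, bounded module maps $h_k : L \to X$ with
$$h_k = \theta \text{ on } N_k^\circ, \qquad \|(h_{k+1} - h_k)|_{M_k^\circ}\| < 2^{-k}.$$
(At the recursive step take $\phi = h_k|_{M_k^\circ}$ and $\psi = \theta|_{N_{k+1}^\circ}$.) The sequence $(h_k)$ converges in norm on each $M_j^\circ$, and its limit is the required extension.

Start with $G_0 = \{e_1, e_2, \dots\}$. The $R$-span of finitely many $e_i$ is a direct summand of $S$, hence of every larger submodule, so it is saturated. Fix a nonzero $\xi \in X$. The formula
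$$\theta\Big(\sum b_ie_i\Big) = \sum i\,b_i\xi \qquad \text{(finite sums)}$$
therefore defines an admissible map on $D(G_0)$.

By CH we may enumerate $F = \{g_\alpha \mid \alpha < \omega_1\}$. Let $G_\alpha = G_0 \cup \{g_\beta \mid \beta < \alpha\}$. Extend $\theta$ to each $D(G_\alpha)$ in turn, using the claim at successor ordinals and taking unions at limits. Admissibility survives unions because it concerns finite subsets. In the end we have a $B$-module map on $D(F) \supseteq F$, and we restrict it to $F \cong A$.

This homomorphism is nonzero, hence onto $X$. So its kernel is a maximal left ideal of infinite codimension. The kernel contains $e_1 - e_i/i$ for every $i$, but not the limit $e_1$. It is therefore not closed, and so it is dense.
\end{proof}

\begin{remark}
The algebra $A$ is primitive. Indeed $B$ has no zero divisors, as one sees from leading parts. So for $0 \ne a \in B$, Lemma \ref{T:estimate} and Proposition \ref{T:X}(3) apply to $u = ae_1$ and any $\xi$, and they show that $aX$ is dense in $X$.

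Giving $X$ the zero right action also turns $\theta$ into a discontinuous derivation from $A$ onto an infinite-dimensional simple Banach bimodule.
\end{remark}

\section{Automatic continuity under the proper forcing axiom} \label{S:pfa}

We now return to an arbitrary Banach algebra $A$, and we release the notation of the last two sections. Throughout this section $Y$ is a Banach $A$-module, $X$ is an infinite-dimensional simple Banach $A$-module, and $\theta : Y \to X$ is a \textit{discontinuous} module homomorphism. We work toward a contradiction with PFA. After adjoining a unit, we may assume that $A$, $X$, and $Y$ are unital. Since $\mathfrak{S}(\theta)$ is a nonzero submodule, it equals $X$. For $a \in A$, $\sigma(a)$ will mean the spectrum of $a$ \textit{as an operator on $X$}.

We need three standard results.
\begin{itemize}
\item \textit{Stability} (\cite[Lemma 1.6]{S}): for any sequence $(a_n)$ in $A$, the closures of $a_1 \cdots a_n\mathfrak{S}(\theta)$ are eventually constant.
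\item \textit{Density} (\cite[Theorem 4.2.5, Corollary 4.2.6]{Au}): some element of $A$ takes a given linearly independent $n$-tuple in $X$ to any given $n$-tuple. It can be chosen invertible if the second tuple is also independent.
\item \textit{Scarcity} (\cite[Theorem 3.4.25]{Au}): let $f$ be an analytic function from a connected open subset of $\C$ to a Banach algebra. If the spectrum of $f(\zeta)$ has at most $n$ points for all $\zeta$ in a nonempty open set, the same holds for all $\zeta$.
\end{itemize}

The first lemma is a variation on the theorem of Barnes (\cite{Ba}) that countable spectra produce minimal idempotents.

\begin{lemma} \label{T:uncountable}
Some $T \in A$ has uncountable spectrum $\sigma(T)$.
\end{lemma}

\begin{proof}
Suppose all spectra are countable. For an open disc $\Delta$ let $O_\Delta$ be the open set $\{a \mid \sigma(a) \cap \partial\Delta = \varnothing\}$, and let $Z_\Delta$ consist of those $a \in O_\Delta$ with exactly one spectral value in $\Delta$. A countable compact set with at least two points is disconnected, and nonzero Riesz projections persist under small perturbations. It follows that $Z_\Delta$ is relatively closed in $O_\Delta$. Every $\sigma(a)$ has an isolated point, so countably many $Z_\Delta$ cover $A$. By the Baire theorem one of them has an interior point $a$. Shrinking the disc and making an affine change, we may assume that $\Delta$ is the unit disc $\D$ and that $\sigma(a) \cap \D = \{0\}$.

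For $b \in O_\D$ let $P(b)$ be the Riesz projection on $X$ corresponding to $\D$. Apply scarcity to $b \mapsto (b+2)P(b)$ along complex lines. It shows that any open ball in $O_\D$ which meets the interior of $Z_\D$ lies in $Z_\D$. Thus $Z_\D$ contains the whole component $O$ of $a$ in $O_\D$.

We claim that $P = P(a)$ has rank one. Fix $K > 1 + \|a\|$. As $\sigma(a)$ is countable, there is a function holomorphic near $\sigma(a)$ which is a large negative constant near $0$ and a logarithm of $K/\zeta$ near the rest. Approximate it near $\sigma(a)$ by a polynomial $q$, using Runge's theorem. Then $\operatorname{Re} q > 0$ on $\sigma(a) \setminus \{0\}$, so the path $a\exp(sq(a))$, $0 \le s \le 1$, stays in $O$. Its endpoint $a'$ can be made arbitrarily close to $K(1-P)$ in operator norm. Hence, for some $c > 0$, $O$ contains the convex set of all $b \in A$ within $c$ of $K(1-P)$ in operator norm.

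Suppose $\xi_1, \xi_2 \in PX$ are independent. By density, $b \mapsto (b\xi_1, b\xi_2)$ is an open map of $A$ onto $X^2$. Since the vectors $a'\xi_i$ are as small as we like, a small perturbation of $a'$ has eigenvectors $\xi_1, \xi_2$ with distinct eigenvalues in $\D$. This element lies in $O \subseteq Z_\D$, which is absurd. The claim follows.

So $a$ acts as a Fredholm operator whose range has codimension one. Put $a_1 = a$. Given Fredholm operators $a_1, \dots, a_n$, use density to find an invertible $u \in A$ such that $uaX$ contains the kernel of $a_1 \cdots a_n$, and put $a_{n+1} = ua$. The closed subspaces $a_1 \cdots a_nX$ then decrease strictly, contradicting stability.
\end{proof}

Fix such a $T$. The boundary of $\sigma(T)$ is uncountable, so it contains a nonempty perfect set $\Gamma$. Boundary points are approximate eigenvalues of $T^*$. Using a countable dense subset of $\Gamma$, we find unit functionals $\varphi_1, \varphi_2, \ldots \in X^*$ such that the $1$-Lipschitz functions $\alpha_j(\mu) = \|\varphi_j \circ (T - \mu)\|$ satisfy
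\begin{equation} \label{E:alpha}
\inf_j \alpha_j(\mu) = 0 \qquad (\mu \in \Gamma).
\end{equation}

Fix a nonzero $\xi \in X$. By the open mapping theorem there is $c > 0$ with $\sup_{\|a\| \le 1}|\varphi_j(a\xi)| \ge c$ for all $j$. There are arbitrarily small $y \in Y$ with $\|\theta(y) - \xi\| < c/2$. Normalizing these, we obtain unit vectors $e_n \in Y$, and then a separable closed subspace $A_0 \subseteq A$, such that
\begin{equation} \label{E:large}
\sup\{|\varphi_j(a\theta(e_n))| \mid a \in A_0, \ \|a\| \le 1\} > n \qquad (j, n \ge 1).
\end{equation}
Let $E$ be the closed span of all the $A_0e_n$. It is separable; fix a countable dense set $E_0 \subset E$.

Elements of $\Gamma \times E$ will be called \textit{points}. For an integer $k \ge 1$ and $s \in E_0$, say that $(\mu, v)$ and $(\mu', v')$ are
\begin{align*}
\textit{$k$-separated} \quad &\text{if} \quad |\varphi_j\theta(v - v')| > k(\alpha_j(\mu) + \alpha_j(\mu')) \text{ for some } j;\\
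\textit{$(k,s)$-aligned} \quad &\text{if} \quad \|v - v' - (\mu - \mu')s\| < |\mu - \mu'|/k.
\end{align*}
They are \textit{$(k,s)$-adjacent} if both conditions hold. A set of points is \textit{$(k,s)$-independent} if no two of its members are $(k,s)$-adjacent. Let $\mathcal{I}$ be the $\sigma$-ideal generated by all such sets, as $k$ and $s$ vary.

\begin{lemma} \label{T:ideal}
No nonempty open subset of $\Gamma \times E$ belongs to $\mathcal{I}$.
\end{lemma}

\begin{proof}
Suppose a nonempty open set is a countable union of independent sets. One of them, say the $(k,s)$-independent set $P$, is nonmeager. Fix $n > 4k^2$. For a point $p = (\mu, v)$ and $a \in A_0$, write $p + a = (\mu, v + ae_n)$.

For each $p \in P$, the Baire theorem in $A_0$ gives a member $Q$ of the cover and a basic open set $O \subseteq A_0$ such that $\{a \mid p + a \in Q\}$ is dense in $O$. The same $Q$ and $O$ work for all $p$ in a nonmeager set $P' \subseteq P$. Say that $Q$ is $(l,t)$-independent and $P'$ is dense in the nonempty open set $U$. Then $Q$ is dense in the open set $U + O$.

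Fix $p = (\mu, v) \in P' \cap U$ and $a_0 \in O$. Choose $\nu \in \Gamma \setminus \{\mu\}$, and put $\delta = |\nu - \mu|$ and $q = (\nu, v + (\nu - \mu)s)$. We take $\nu$ so close to $\mu$ that $q + a \in U$ and $a_0 + a \in O$ whenever $a \in A_0$ and $\|a\| \le \delta/(2k)$. Fix such an $a$ and an index $j$, and write $\psi(\mu', v') = \varphi_j\theta(v')$.

Choose $q_m, q_m' \in P'$ with $q_m \to q$ and $q_m' \to q + a$. Eventually both are $(k,s)$-aligned with $p$, so neither is $k$-separated from $p$. Hence
\begin{equation} \label{E:first}
\limsup_m|\psi(q_m) - \psi(q_m')| \le 2k(2\alpha_j(\nu) + \delta).
\end{equation}
Next choose $a_m \to a_0 + a$ and $a_m' \to a_0$ such that $q_m + a_m$ and $q_m' + a_m'$ lie in $Q$. Both of these sequences converge to $q^* = q + a + a_0 \in U + O$. Since $\Gamma$ is perfect, $Q$ contains points arbitrarily close to $q^*$ and $(l,t)$-aligned with it. Each such point is eventually aligned with both sequences. Comparing with these points as before, we get
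\begin{equation} \label{E:second}
\limsup_m|\psi(q_m + a_m) - \psi(q_m' + a_m')| \le 4l\alpha_j(\nu).
\end{equation}
Because $\theta$ is a module map, $\psi(p' + b) = \psi(p') + \varphi_j(b\theta(e_n))$, and the last term is continuous in $b$. So \eqref{E:first} and \eqref{E:second} give
$$|\varphi_j(a\theta(e_n))| \le 2k\delta + 4(k + l)\alpha_j(\nu).$$
Take the supremum over $a$, using \eqref{E:large}, and then the infimum over $j$, using \eqref{E:alpha}. The result is $n\delta/(2k) \le 2k\delta$, contrary to the choice of $n$.
\end{proof}

Fix $\rho > \|T\|$. A \textit{curve} is an element of the separable Banach space $\mathcal{C}$ of power series $g(\zeta) = \sum\zeta^nv_n$ with $v_n \in E$ and finite norm $\sum\rho^n\|v_n\|$. It \textit{passes through} $(\mu, v)$ if $g(\mu) = v$.

The next proof combines Todorcevic's method of models as side conditions, as used to derive the open coloring axiom from PFA (\cite[Chapter 8]{T}), with generic interpolation by analytic functions. Earlier instances of the latter are in \cite{Bu,KS}.

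\begin{proposition} \label{T:curve}
Assume PFA. There are a curve $g$, an uncountable set $Z \subseteq \Gamma$, and numbers $\delta_k > 0$ such that $(\mu, g(\mu))$ and $(\mu', g(\mu'))$ are $k$-separated whenever $\mu, \mu' \in Z$ and $0 < |\mu - \mu'| \le \delta_k$.
\end{proposition}

\begin{proof}
Let $\tau$ be the coarsest topology on $\Gamma \times E$ which refines the usual one and makes all the functions $\varphi_j\theta(v)$ continuous. It is second countable, and separation and adjacency are $\tau$-open relations. Fix countable bases for $\tau$ and $\mathcal{C}$, and a sufficiently large regular cardinal $\kappa$. A \textit{model} will be a countable elementary submodel of $H(\kappa)$ containing all the data fixed so far.

A \textit{condition} consists of a finite list of pairs $(N_i, p_i)$, a basic open set $O \subseteq \mathcal{C}$, and positive rationals $\delta_1, \dots, \delta_K$, subject to the following.
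\begin{enumerate}
\item $N_i$ is a model, $p_i = (\mu_i, v_i)$ is a point belonging to no member of $\mathcal{I} \cap N_i$, and $N_i, p_i \in N_{i+1}$.
\item The $\mu_i$ are distinct, and some curve in $O$ passes through all the $p_i$.
\item If $i \ne i'$, $k \le K$, and $|\mu_i - \mu_{i'}| \le \delta_k$, then $p_i$ and $p_{i'}$ are $k$-separated.
\end{enumerate}
We strengthen a condition by inserting pairs anywhere in the list, shrinking $O$, and appending further $\delta_k$.

If a condition belongs to a model $N$, we can append a pair $(N, p)$ to it. Indeed, fix a curve $g$ as in (2), and let $\mu_1, \dots, \mu_m$ be the first coordinates of its points. We need $p$ to avoid $\bigcup(\mathcal{I} \cap N) \in \mathcal{I}$ and to preserve (2) and (3). If $m = 0$, the points on curves in $O$ form a nonempty open set, and Lemma \ref{T:ideal} applies. For $m > 0$ we use the following observation, which is also needed below.

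\smallskip

\textit{Duplication.} Let $p_1, \dots, p_m$ be some of the points of a condition. There are $k$, elements $s_i \in E_0$, and basic $\tau$-neighborhoods $U_i$ of $p_i$ with this property: (2) and (3) remain true if we adjoin points $p_i' \in U_i$ such that $p_i'$ is $(k, s_i)$-adjacent to $p_i$.

To see this, take $k \ge K$ large and $s_i$ within $1/k$ of the derivative $g'(\mu_i)$. Requirement (3) holds for the pair $p_i, p_i'$ by adjacency. It holds for the other new pairs when the $U_i$ are small, since it is a $\tau$-open condition on a pair. Write $p_i' = (\mu_i', v_i')$. For small $U_i$ all first coordinates are distinct, and
$$\|v_i' - g(\mu_i')\| \le 3|\mu_i' - \mu_i|/k.$$
Let $\ell_i$ be the Lagrange polynomial which is $1$ at $\mu_i'$ and $0$ at all the other old and new first coordinates. Its norm as a scalar curve is at most $C/|\mu_i' - \mu_i|$, where $C$ depends only on the condition. The curve $g + \sum_i\ell_i \cdot (v_i' - g(\mu_i'))$ passes through all the points and is within $3mC/k$ of $g$. For large $k$ it lies in $O$.

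\smallskip

To finish appending $(N,p)$, apply duplication to the last pair $(N_m, p_m)$ alone, obtaining $k$, $s$, and $U$. Let $Q$ be the set of those $p \in U$ all of whose $\tau$-neighborhoods lie outside $\mathcal{I}$. By second countability $U \setminus Q \in \mathcal{I}$. The points of $Q$ with no $(k,s)$-neighbor in $Q$ form an independent set. Both exceptional sets belong to $N_m$, so $p_m$ has a neighbor in $Q$. Its neighbors in $U$ form a $\tau$-open set meeting $Q$, and this set is therefore outside $\mathcal{I}$. Choose $p$ in it, avoiding $\bigcup(\mathcal{I} \cap N)$.

We now prove that the partial order is proper. Let $M$ be a countable elementary submodel of a much larger $H(\kappa')$ containing the partial order and our data, and let $q \in M$ be a condition. Append to $q$ a pair $(N, p)$ with $N = M \cap H(\kappa)$. We show that the result is $M$-generic. So let $D \in M$ be dense and open, and let $r \in D$ be a further extension. We must find a member of $D \cap M$ compatible with $r$.

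The list of $r$ consists of an initial part $r_0 \in N$ followed by pairs which we relabel $(N_1, p_1), \dots, (N_m, p_m)$, where $N_1 = N$. Apply duplication to $p_1, \dots, p_m$. Let $\mathcal{F}$ be the set of $(p_1', \dots, p_m') \in \prod U_i$ for which there is a condition in $D$ having the same $O$ and $\delta_1, \dots, \delta_K$ as $r$, and whose list is $r_0$ followed by $m$ pairs with these points. Then $\mathcal{F} \in N$ and $(p_1, \dots, p_m) \in \mathcal{F}$.

We claim that for $l \le m$, if $\mathcal{G} \in N$ is a set of $l$-tuples with $(p_1, \dots, p_l)$ in its $\tau$-closure, then $\mathcal{G}$ contains a tuple whose $i$th entry is $(k, s_i)$-adjacent to $p_i$ for each $i \le l$. This is trivial for $l = 0$. For the inductive step, the set
$$Q = \{p \mid (p_1, \dots, p_{l-1}, p) \in \overline{\mathcal{G}}\}$$
belongs to $N_l$ and contains $p_l$. Its points with no $(k, s_l)$-neighbor in $Q$ form a member of $\mathcal{I} \cap N_l$. So $p_l$ has a neighbor in $Q$, and this neighbor has a basic neighborhood $V$ consisting of neighbors of $p_l$. Keep the tuples of $\mathcal{G}$ whose last entry is in $V$, and delete that entry. The resulting set is in $N$ and has $(p_1, \dots, p_{l-1})$ in its closure, so the inductive hypothesis proves the claim.

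Applying the claim to $\mathcal{F}$, we find basic sets $V_i$ of $(k,s_i)$-neighbors of $p_i$ such that $\mathcal{F}$ meets $\prod V_i$. By elementarity, some tuple in this intersection has a witnessing condition $r' \in D \cap M$. The pairs of $r'$ all belong to $N_1$. So the list of $r'$ followed by $(N_1, p_1), \dots, (N_m, p_m)$ satisfies (1), and it satisfies (2) and (3) by duplication. This is a common extension of $r$ and $r'$, and properness is proved.

For each $n$, the conditions with $\operatorname{diam}O < 1/n$ and $K \ge n$ are dense, since new $\delta_k$ can be taken smaller than all present distances. For each $\alpha < \omega_1$, the conditions having a model which contains $\alpha$ are dense. PFA gives a filter meeting all these sets. Its open sets shrink to a curve $g$, which passes through all its points because evaluation is continuous. The filter involves uncountably many models, hence uncountably many points with distinct first coordinates. Let $Z$ be the set of these coordinates.
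\end{proof}

\begin{theorem} \label{T:pfa}
Assume PFA, and let $A$ be a Banach algebra. Every module homomorphism from a Banach $A$-module into an infinite-dimensional simple Banach $A$-module is continuous. Consequently every maximal left ideal of $A$ is closed or has finite codimension.
\end{theorem}

\begin{proof}
Suppose $\theta$ is discontinuous, and take $g(\zeta) = \sum\zeta^nv_n$, $Z$, and $(\delta_k)$ from Proposition \ref{T:curve}. Since $\rho > \|T\|$, the series
$$y = \sum_{n \ge 0} T^nv_n, \qquad y_\mu = \sum_{n \ge 1}(T^{n-1} + \mu T^{n-2} + \dots + \mu^{n-1})v_n \quad (\mu \in \Gamma)$$
converge in $Y$, and $y - g(\mu) = (T - \mu)y_\mu$. Applying $\varphi_j\theta$ and subtracting gives
$$|\varphi_j\theta(g(\mu) - g(\mu'))| \le \|\theta(y_\mu)\|\,\alpha_j(\mu) + \|\theta(y_{\mu'})\|\,\alpha_j(\mu').$$
For some $k$, uncountably many $\mu \in Z$ satisfy $\|\theta(y_\mu)\| \le k$. Two of them are within $\delta_k$ of each other. The corresponding points on $g$ are $k$-separated, contradicting the last inequality.

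The statement about ideals follows from the reduction in the introduction.
\end{proof}

Theorems \ref{T:ch} and \ref{T:pfa} together yield

\begin{corollary} \label{T:indep}
If ZFC is consistent with the existence of a supercompact cardinal, then the existence of a Banach algebra with a wild maximal left ideal is independent of ZFC.
\end{corollary}

\section{Problems and comments}

The two theorems decide the existence question under the two axioms, but they do not identify its exact set-theoretic strength. We comment on this and on a neighboring question.

\subsection{Weakening the axioms}

CH was used only to keep the sets $G_\alpha$ countable in Theorem \ref{T:ch}; the module $X$ exists in ZFC. PFA was used for a single partial order, in Proposition \ref{T:curve}. We have not tried to remove the large cardinal from Corollary \ref{T:indep}.

\begin{problem} ${}$
\begin{enumerate}
\item Is the nonexistence of wild ideals consistent relative to ZFC alone?
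\item Is the existence of a wild ideal consistent with the failure of CH?
\end{enumerate}
\end{problem}

\subsection{Local continuity}

By Proposition \ref{T:amalg}(1), the homomorphism of Theorem \ref{T:ch} agrees on every finite set with some continuous module homomorphism. It does not do so on the countable set $\{e_1, e_2, \dots\}$. No example could do better, since a linear map which agrees with a continuous one on each countable set is itself continuous.

\subsection{Nonassociative algebras}

A derivation of a simple complete normed nonassociative algebra commutes, up to bounded operators, with an irreducible algebra of multiplications. So the continuity of such derivations (see the survey \cite{V} for this circle of questions) resembles the problem treated here. Our arguments do not settle it. The proof of Lemma \ref{T:ideal} needs $\theta$ to be continuous along the orbit maps $a \mapsto ae_n$, and we know of no substitute for this in the case of a derivation.

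\begin{thebibliography}{CDR}

\bibitem[Al]{Al}
G. R. Allan,
\emph{Embedding the algebra of formal power series in a Banach algebra},
Proc. London Math. Soc. (3) \textbf{25} (1972), 329--340.

\bibitem[Au]{Au}
B. Aupetit,
A Primer on Spectral Theory,
Springer-Verlag, New York, 1991.

\bibitem[Ba]{Ba}
B. A. Barnes,
\emph{On the existence of minimal ideals in a Banach algebra},
Trans. Amer. Math. Soc. \textbf{133} (1968), 511--517.

\bibitem[Bu]{Bu}
M. R. Burke,
\emph{Entire functions mapping uncountable dense sets of reals onto each other monotonically},
Trans. Amer. Math. Soc. \textbf{361} (2009), 2871--2911.

\bibitem[CDR]{CDR}
M. Cabrera Garc\'{\i}a, H. G. Dales, and \'A. Rodr\'{\i}guez Palacios,
\emph{Maximal left ideals in Banach algebras},
Bull. London Math. Soc. \textbf{52} (2020), 1--15.

\bibitem[Co]{Co}
P. M. Cohn,
Free Ideal Rings and Localization in General Rings,
Cambridge University Press, Cambridge, 2006.

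\bibitem[D1]{D1}
H. G. Dales,
\emph{A discontinuous homomorphism from $C(X)$},
Amer. J. Math. \textbf{101} (1979), 647--734.

\bibitem[D2]{D3}
H. G. Dales,
\emph{Maximal ideals in commutative Banach algebras},
arXiv preprint 1408.3815.

\bibitem[DW]{DW}
H. G. Dales and W. H. Woodin,
An Introduction to Independence for Analysts,
Cambridge University Press, Cambridge, 1987.

\bibitem[E]{E}
J. Esterle,
\emph{Injection de semi-groupes divisibles dans des alg\`ebres de convolution et construction d'homomorphismes discontinus de $C(K)$},
Proc. London Math. Soc. (3) \textbf{36} (1978), 59--85.

\bibitem[H]{H}
E. Hrushovski,
\emph{A new strongly minimal set},
Ann. Pure Appl. Logic \textbf{62} (1993), 147--166.

\bibitem[Je]{Je}
T. Jech,
Set Theory (3rd ed.),
Springer-Verlag, Berlin, 2003.

\bibitem[Jo]{Jo}
B. E. Johnson,
\emph{The uniqueness of the (complete) norm topology},
Bull. Amer. Math. Soc. \textbf{73} (1967), 537--539.

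\bibitem[KS]{KS}
A. Kumar and S. Shelah,
\emph{On a question about families of entire functions},
Fund. Math. \textbf{239} (2017), 279--288.

\bibitem[M]{M}
C. M. McGregor,
\emph{A representation for $\ell^1(S)$},
Bull. London Math. Soc. \textbf{8} (1976), 156--160.

\bibitem[R]{R}
G.-C. Rota,
\emph{On models for linear operators},
Comm. Pure Appl. Math. \textbf{13} (1960), 469--472.

\bibitem[S]{S}
A. M. Sinclair,
Automatic Continuity of Linear Operators,
Cambridge University Press, Cambridge, 1976.

\bibitem[T]{T}
S. Todorcevic,
Partition Problems in Topology,
Contemp. Math., vol. 84, Amer. Math. Soc., Providence, 1989.

\bibitem[V]{V}
A. R. Villena,
\emph{Automatic continuity in associative and nonassociative context},
Irish Math. Soc. Bull. \textbf{46} (2001), 43--76.

\end{thebibliography}
\end{document}
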